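\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Convention}[subsection]{Convention}
\newtheorem{Construction}[subsection]{Construction}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem*{sTheorem}{Theorem}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Dcft}{D_{c\mathrm{ft}}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfj}{\mathbf{j}}
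\newcommand{\bfk}{\mathbf{k}}
\setlist[enumerate,1]{(1)}
\setlist{nosep}

\begin{document}
\numberwithin{equation}{subsection}
\title{Base change and Lefschetz-Verdier formula\\ for Deligne-Mumford stacks, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng constructed the functor $Rf_!$ on unbounded derived categories of
torsion \'etale sheaves on Deligne-Mumford stacks, and proved the base change
theorem for it, by means of a theory of gluing finitely many pseudofunctors.
We give a short proof that uses neither a gluing theorem nor
$\infty$-categories. The composition, base change and K\"unneth isomorphisms,
together with their compatibilities, all come from pulling back and
multiplying sections with proper support along quasi-finite morphisms. We
then reprove the Lefschetz-Verdier formula for Deligne-Mumford stacks with
torsion coefficients.
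\end{abstract}

\section*{Introduction}
For a morphism of schemes factored as $f=pi$, with $i$ an open immersion and
$p$ proper, Deligne \cite[XVII]{SGA4} sets $Rf_!=Rp_*i_!$. Here $i_!$ is a
left adjoint and $Rp_*$ is a right adjoint, so that their base change maps
point in opposite directions. A gluing theorem is used to combine the two into
a pseudofunctor and to make base change compatible with composition. For
Deligne-Mumford stacks, compactifying the coarse space gives three factors
instead of two. Zheng \cite{Z} constructed $Rf_!$ and the base change
isomorphism in this setting with the help of a theory of gluing via $n$-fold
categories, which occupies the separate article \cite{glue}.

Later constructions give more, and need more machinery. Liu and Zheng
\cite{LiuZ} treat Artin stacks by multisimplicial gluing and
$\infty$-categorical descent. Their gluing theorem also underlies the
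construction of six-functor formalisms in \cite[Proposition A.5.10]{Mann} and
\cite{Scholze}. Cnossen, Lenz, and Linskens \cite{CLL} replace it by a
universal property of an $(\infty,2)$-category of spans.

In this article we show that, at the level of derived categories, there is no
need to glue. For a quasi-finite morphism $k$, representable or not, whose
inertia is prime to the torsion, the functor $k_!$ of sections with proper
support is exact. Sections can be pulled back and multiplied, and the
compatibilities between these operations are identities between sections. We
regard a factorization $f=pk$, with $k$ quasi-finite and $p$ proper, as a
\emph{resolution of the morphism} $f$, and we define $Rf_!$ in the way one
defines a derived functor. The extension is functorial for the usual reason:
maps lift to resolutions. The only acyclicity statement required is Lemma
\ref{l.key}, and it is checked over a geometric point, where every
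quasi-finite morphism is proper.

Let $\Lambda$ be a commutative ring killed by an integer $m\ge 1$. Consider
Deligne-Mumford stacks with finite inertia, each of finite type over some
Noetherian scheme. Call a morphism \emph{admissible} if it is separated, of
finite type, and of $m$-prime inertia (Convention \ref{c.stack}). We prove the
following, which is \cite[Construction 2.17, Theorem 2.18]{Z}. No
boundedness or constructibility is assumed, and $m$ need not be invertible on
the base.

\begin{sTheorem}
There is a pseudofunctor $f\mapsto Rf_!$ on admissible morphisms which gives
$Rf_*$ for $f$ proper and extension by zero for $f$ an open immersion. Each
$Rf_!\colon D(X,\Lambda)\to D(Y,\Lambda)$ has a right adjoint $Rf^!$. A
2-Cartesian square
\[\xymatrix{X'\ar[r]^h\ar[d]_{f'}&X\ar[d]^f\\ Y'\ar[r]^g&Y}\]
with $f$ admissible gives natural isomorphisms
\[g^*Rf_!M\xto{\sim}Rf'_!h^*M,\qquad
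N\otimes^L_\Lambda Rf_!M\xto{\sim}Rf_!(f^*N\otimes^L_\Lambda M)\]
for $M\in D(X,\Lambda)$ and $N\in D(Y,\Lambda)$. They are compatible with each
other and with composition in $f$ and in~$g$.
\end{sTheorem}

The proof uses proper base change and the bound on cohomological dimension for
\emph{schemes}, together with four geometric results that \cite{Z} also uses:
the Keel-Mori theorem, Nagata compactification and Chow's lemma for algebraic
spaces, and the existence of finite covers by schemes.

The compatibilities come in a form that is convenient for computation. We use
them to prove the second theorem of \cite{Z}, including its sheaf-level
version (Theorem \ref{t.lv}). On global sections it reads as follows.

\begin{sTheorem}
Suppose that $\Lambda$ is Noetherian, and let $S$ be the spectrum of a field
in which $m$ is invertible. Consider a 2-commutative diagram of stacks
admissible over $S$
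\[\tag{$*$}\vcenter{\xymatrix{X_1\ar[d]_{f_1}&B'\ar[l]_{b'_1}\ar[d]^{g'}\ar[r]^{b'_2}
&X_2\ar[d]^{f_2}&B''\ar[l]_{b''_2}\ar[d]^{g''}\ar[r]^{b''_1}&X_1\ar[d]^{f_1}\\
Y_1&C'\ar[l]_{c'_1}\ar[r]^{c'_2}&Y_2&C''\ar[l]_{c''_2}\ar[r]^{c''_1}&Y_1}}\]
in which $g'$ and $B''\to X_2\times_{Y_2}C''$ are proper. Then
$g\colon B'\times_{X_1\times X_2}B''\to C'\times_{Y_1\times Y_2}C''$ is
proper. For constructible complexes $L_i$ of finite tor-dimension on $X_i$ and
maps $u\colon b'^*_1L_1\to b'^!_2L_2$, $v\colon b''^*_2L_2\to b''^!_1L_1$ with
extraordinary pushforwards $\bar u$, $\bar v$, the Lefschetz-Verdier pairings
satisfy
\[g_!\langle u,v\rangle=\langle\bar u,\bar v\rangle.\]
\end{sTheorem}

Several ingredients are borrowed. Sections with proper support, and the
comparison of compactifications through fiber products, are in
\cite[XVII]{SGA4}. The factorization through the coarse space is Zheng's, and
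the pair (quasi-finite, proper) is one stage of his gluing argument
\cite[Propositions 1.2, 1.5]{Z}. The maps that we attach to proper families
are forms of his generalized base change and K\"unneth maps
\cite[Constructions 7.6, 7.7]{Z}. He derives them from the finished formalism;
our point is to construct them first. Treating pullback and tensor product
together through multilinear maps follows H\"ormann \cite{Hor}. The
Lefschetz-Verdier formula for schemes is proved in \cite[III]{SGA5} and
\cite{Var}, and the shortest proof known to us is that of Lu and Zheng
\cite{LuZ}. Like theirs and that of \cite{Z}, our proof moves $f_1$ from one
correspondence to the other. We do this on integral kernels, a point of view
found in \cite[IV.2]{FS} and \cite[Section 2.2]{Wang}, and so need no
symmetric monoidal 2-category.

Both theorems concern torsion coefficients, and so does this article. We do
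not revisit the $\ell$-adic categories of \cite[Sections 4--6]{Z}, and we make
no claim about $\infty$-categorical enhancements.

Section \ref{s.1} treats proper morphisms and quasi-finite morphisms. In
Section \ref{s.2} we construct $Rf_!$ and prove the first theorem. In Section
\ref{s.3} we prove the second.

\section{Proper and quasi-finite morphisms}\label{s.1}
We first recall, with proofs, two standard facts. We then describe the
operations on sections with proper support and prove the acyclicity lemma.

\begin{Convention}\label{c.stack}
A \emph{stack} is a quasi-separated Deligne-Mumford stack with finite inertia
that is of finite type over some Noetherian scheme. The scheme is not part of
the data, and all morphisms of stacks are allowed. Diagrams commute up to
given 2-cells, and fiber products are 2-fiber products. We write $D(X)$ for
$D(X_{\mathrm{et}},\Lambda)$ and $\otimes$ for its tensor product. Geometric
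points are algebraically closed.

A morphism $f\colon X\to Y$ is \emph{admissible} if it is separated and of
finite type, and the kernel of $\Aut_X(x)\to\Aut_Y(f(x))$ has order prime to
$m$ for every geometric point $x$. Its diagonal is then finite. Admissible
morphisms are stable under composition and base change. (The source of a base
change $X'\to Y'$ has finite inertia, because $I_{X'}\to I_{Y'}\times_{Y'}X'$
is a base change of the diagonal.) Any $Y$-morphism between stacks admissible
over $Y$ is admissible, as one sees by factoring it through its graph.
\end{Convention}

\begin{Lemma}\label{l.fact}
Every admissible $f\colon X\to Y$ is a composite $pi\pi$ of admissible
morphisms, with $\pi$ proper and quasi-finite, $i$ an open immersion, and $p$
proper.
\end{Lemma}

\begin{proof}
Choose a Noetherian scheme over which $Y$, and hence $X$, is of finite type.
By the Keel-Mori theorem (\cite{KM}, \cite[Theorem 6.12]{Rydh}), there are
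coarse spaces $X_c$, $Y_c$ of finite type over it, and $X\to X_c$, $Y\to Y_c$
are proper, quasi-finite, and surjective. Since $X\to Y_c$ is separated, so is
$X_c\to Y_c$. By Nagata compactification \cite[Theorem 1.2.1]{CLO}, $X_c$ is
open in an algebraic space $Z$ proper over $Y_c$. Take
$X\to X_c\times_{Y_c}Y\to Z\times_{Y_c}Y\to Y$.
\end{proof}

From now on, morphisms called \emph{proper} or \emph{quasi-finite} are
understood to be admissible. They need not be representable. Let
$k\colon X\to Y$ be quasi-finite, with $Y$ a geometric point. Then
$X_{\mathrm{red}}$ is a finite disjoint union of stacks $BG_x$ with $|G_x|$
invertible in $\Lambda$. Thus $k$ is proper, and
\begin{equation}\label{e.stalk}
k_*F=\bigoplus_x (F_x)^{G_x}
\end{equation}
is a functorial direct summand of $\bigoplus_xF_x$.

\begin{Lemma}\label{l.pbc}
Let $p\colon X\to Y$ be proper. Then $Rp_*\colon D(X)\to D(Y)$ has finite
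cohomological amplitude, commutes with direct sums and with every base change,
and satisfies the projection formula. If $p$ is also quasi-finite, then $p_*$
is exact.
\end{Lemma}

\begin{proof}
We start with base change on $D^+$, for which we may assume that both bases
are affine schemes. There is a finite surjection $z\colon Z\to X$ from a
scheme \cite[Th\'eor\`eme 16.6]{LMB}. The functor $z_*$ is exact and commutes
with base change. So base change holds for sheaves $z_*G$, by the proper base
change theorem \cite[XII Th\'eor\`eme 5.1]{SGA4} for $pz$. Every sheaf $F$
embeds in $z_*z^*F$, hence has a right resolution by such sheaves, and base
change on $D^+$ follows. With \eqref{e.stalk} this gives the last assertion.

To bound the amplitude, it now suffices to show that $H^n(X,F)=0$ for
$n>2\dim X$ when $Y$ is a geometric point. By the last assertion we may
replace $X$ by its reduced coarse space. Chow's lemma \cite[IV.3.1]{Knutson}
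gives a proper birational $z\colon Z\to X$ from a scheme, which is an
isomorphism over a dense open $U$. Let $F_U\subset F$ be the extension by zero
of $F|U$. Then $F_U\simeq Rz_*z^*F_U$ by base change, so the bound holds for
$F_U$ by the case of schemes \cite[X Corollaires 4.3, 5.2]{SGA4}. It holds for
$F/F_U$ by induction on the dimension.

As $p_*$ has finite cohomological dimension, $Rp_*$ is computed by arbitrary
complexes of acyclic sheaves, and each $R^np_*M$ depends only on a bounded
truncation of $M$ \cite[Tag 07K7]{SP}. Thus base change holds on $D(X)$. Sums
of acyclic sheaves are acyclic, since the $R^np_*$ commute with filtered
colimits \cite[VI Th\'eor\`eme 5.1]{SGA4}, so $Rp_*$ commutes with sums.
Finally, to prove that $N\otimes Rp_*M\to Rp_*(p^*N\otimes M)$ is invertible,
we may assume that $Y$ is a geometric point. Both sides are triangulated in
$N$ and commute with sums, and the case $N=\Lambda$ is trivial.
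\end{proof}

\begin{Definition}\label{d.map}
Let $s_a\colon X'\to X_a$, $1\le a\le r$, be morphisms of stacks, with
$r\ge1$. Let $F_a\in D(X_a)$ and $F'\in D(X')$. A \emph{map}
$\phi\colon(F_a)\to F'$ \emph{over} $(s_a)$ is a morphism
$\bigotimes_as_a^*F_a\to F'$. We call $\phi$ \emph{invertible} if this
morphism is. Maps are composed by substitution, like multilinear maps.

A map $F\to F'$ over a single morphism $s$ is \emph{universal} if its adjoint
$F\to Rs_*F'$ is an isomorphism. Composition with it is then a bijection from
maps $(G_a)\to F$ over $(v_a)$ to maps $(G_a)\to F'$ over $(v_as)$. If
$\psi\colon F'\to F''$ is universal, then $\phi\colon F\to F'$ is universal if
and only if $\psi\phi$ is.
\end{Definition}

The reader interested only in base change may take $r=1$ throughout.

\begin{Definition}\label{d.sq}
A \emph{square} $f'\to f$ is a diagram
\[\xymatrix{X'\ar[r]^s\ar[d]_{f'}&X\ar[d]^f\\ Y'\ar[r]^t&Y}\]
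with $f$ and $f'$ admissible. A family of squares $(f'\to f_a)_{1\le a\le r}$
is \emph{proper} (resp.\ \emph{Cartesian}) if the morphism from $X'$ to the
fiber product over $Y'$ of the stacks $X_a\times_{Y_a}Y'$ is proper (resp.\ an
equivalence). Composition, base change, and cancellation for proper morphisms
give the following.
\begin{itemize}
\item[(a)] Proper families are stable under \emph{substitution}, which forms
$(f'\to f_{ab})_{a,b}$ from $(f'\to f_a)_a$ and the $(f_a\to f_{ab})_b$. They
are also stable under \emph{stacking}, which forms $(g'f'\to g_af_a)$ from
families $(f'\to f_a)$ and $(g'\to g_a)$ that share their middle arrows.
\item[(b)] If a family of composites $(f''\to f'_a\to f_a)$ is proper, so is
$(f''\to f'_a)$.
\item[(c)] A square with $s$ and $t$ proper is proper.
\end{itemize}
A \emph{resolution} of $f$ is a square $j\to f$ with $j$ quasi-finite,
$s=\id$, and $t$ proper. It amounts to a factorization $f=tj$, so resolutions
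exist by Lemma \ref{l.fact}.
\end{Definition}

\begin{Construction}\label{c.qf}
For $f\colon X\to Y$ admissible and a sheaf $F$ on $X$, let $f_!F\subset f_*F$
be the subsheaf whose sections over an affine scheme $V$ \'etale over $Y$ are
the sections of $F$ on $X\times_YV$ with support proper over~$V$. This is
$f_*F$ for $f$ proper, and extension by zero for $f$ an open immersion.

For $g\colon Y\to Z$ admissible, we have
\begin{equation}\label{e.comp}
g_!f_!F=(gf)_!F\quad\text{inside }g_*f_*F.
\end{equation}
Indeed, a closed subset of $X$ is proper over $Z$ if and only if it is proper
over $Y$ and its image is proper over $Z$; and if a section has support proper
over $Y$, the image of this support is its support as a section of $f_*F$.

Let $(f'\to f_a)$ be a proper family. Given local sections $x_a$ of
$f_{a!}F_a$, the section $\bigotimes_as_a^*x_a$ is supported in the inverse
image of the product of the supports of the $x_a$. This is proper over the
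base, so we obtain a morphism of sheaves (with underived tensor products)
\begin{equation}\label{e.prod}
\textstyle\bigotimes_at_a^*f_{a!}F_a\to f'_!\bigotimes_as_a^*F_a.
\end{equation}
The formula shows that it is compatible with substitution, with stacking, and
with isomorphisms of families. For a single Cartesian square it is invertible:
by \eqref{e.comp} and Lemma \ref{l.fact} this reduces to open immersions,
where it is clear, and to proper morphisms, where it is Lemma \ref{l.pbc} in
degree~$0$.

Now let $k$ be quasi-finite. By the preceding sentence, the stalks of $k_!F$
are given by \eqref{e.stalk} on the fibers. Hence $k_!$ is exact and commutes
with sums. It also preserves K-flat complexes, since K-flatness is tested on
stalks and passes to direct summands. So $k_!$ acts termwise on derived
categories. Applying \eqref{e.prod} to K-flat complexes, we find that for a
proper family $(k'\to k_a)$ of quasi-finite morphisms, every map
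$\phi\colon(F_a)\to F'$ over $(s_a)$ induces a map
\[\phi_!\colon(k_{a!}F_a)\to k'_!F'\quad\text{over }(t_a).\]
The three compatibilities persist, because they hold for complexes. When
$s=\id$ and no $\phi$ is named, we take $\phi=\id$.
\end{Construction}

\begin{Lemma}\label{l.key}
Let $k'\to k$ be a square with $k,k'$ quasi-finite and $s,t$ proper. If
$\phi\colon F\to F'$ is universal, then so is $\phi_!\colon k_!F\to k'_!F'$.
\end{Lemma}

\begin{proof}
The functors $k_!$, $k'_!$, $Rs_*$, $Rt_*$ and the formation of $\phi_!$
commute with base change, so we may assume that $Y$ is a geometric point. Then
$k$ is proper. Hence $tk'=ks$ is proper, and so is $k'$. By Lemma \ref{l.pbc},
$k_!=Rk_*$ and $k'_!=Rk'_*$. That is, the maps $k_!F\to F$ and $k'_!F'\to F'$
induced by $\id_X\to k$ and $\id_{X'}\to k'$ are universal. The composites
$k_!F\to k'_!F'\to F'$ and $k_!F\to F\to F'$ are equal, and the lemma follows.
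\end{proof}

\section{Construction of $Rf_!$ and base change}\label{s.2}
We extend Construction \ref{c.qf} from quasi-finite morphisms to all
admissible morphisms, and deduce the first theorem of the introduction.

\begin{Construction}\label{c.main}
For each admissible $f$, choose a resolution $j_f\to f$, say $f=p_fj_f$. Take
the identity resolution if $f$ is quasi-finite. Put
\[Rf_!=Rp_{f*}\circ j_{f!}.\]
There is a tautological universal map $\epsilon\colon Rf_!F\to j_{f!}F$ over
$p_f$.

Let $\sigma=(f'\to f_a)$ be a proper family. A \emph{lifting} of $\sigma$ is a
resolution $k\to j_{f'}$ together with, for each $a$, a commutative diagram of
squares
\[\xymatrix{k\ar[rr]\ar[d]&&j_{f_a}\ar[d]\\ j_{f'}\ar[r]&f'\ar[r]&f_a.}\]
The family $(k\to j_{f_a})$ is then proper, by Definition \ref{d.sq}. Let $T'$
and $T_a$ be the targets of $j_{f'}$ and $j_{f_a}$. The morphism
\begin{equation}\label{e.lift}
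k_\sigma\colon X'\to T'\times_{Y_1}T_1\times_{Y_2}\dots\times_{Y_r}T_r
\end{equation}
is a lifting: its target is proper over $T'$, and it is quasi-finite because
$j_{f'}$ is. By the universal property of the fiber product, every lifting is
obtained from $k_\sigma$ by composing with a resolution $k\to k_\sigma$.

Given $\phi\colon(F_a)\to F'$ over $(s_a)$, we define the map $\phi_!$ over
$(t_a)$ by the commutativity of
\begin{equation}\label{e.def}
\vcenter{\xymatrix{(Rf_{a!}F_a)\ar[rr]^{\epsilon}\ar@{-->}[d]_{\phi_!}&&(j_{f_a!}F_a)\ar[d]\\
Rf'_!F'\ar[r]^\epsilon&j_{f'!}F'\ar[r]&k_!F'}}
\end{equation}
for $k=k_\sigma$. The unmarked arrows come from Construction \ref{c.qf}. The
bottom row is universal by Lemma \ref{l.key}, so there is exactly one such
$\phi_!$. Composing with $k_{\sigma!}F'\to k_!F'$, we see that \eqref{e.def}
commutes, and characterizes $\phi_!$, for \emph{every} lifting $k$.

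An isomorphism of families transports liftings, so it does not change
$\phi_!$. If $f'$ and the $f_a$ are quasi-finite, the lifting $k=f'$ shows
that we recover Construction \ref{c.qf}. The lifting $k=j_f$ shows that the
identity square of $f$ gives $\phi_!=Rf_!(\phi)$, and that the square
$j_f\to f$ gives $\epsilon$.
\end{Construction}

\begin{Proposition}\label{p.fun}\leavevmode
\begin{enumerate}
\item The assignment $\phi\mapsto\phi_!$ is compatible with substitution:
$(\phi\circ(\psi_a))_!=\phi_!\circ(\psi_{a!})$.
\item For a square $f'\to f$ with $s$ and $t$ proper, if $\phi$ is universal,
then so is $\phi_!$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let the families be $\sigma=(f'\to f_a)_a$ and
$\tau_a=(f_a\to f_{ab})_b$. Choose a lifting $k_a$ of each $\tau_a$, and form
$k$ as in \eqref{e.lift}, with the resolutions $k_a\to f_a$ in place of
$j_{f_a}\to f_a$. Then $k$ is a lifting both of $\sigma$ and of the composite
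family. Apply \eqref{e.def} first to $\sigma$ and then to the $\tau_a$. It
shows that $\phi_!\circ(\psi_{a!})$, followed by $Rf'_!F'\to k_!F'$, equals
\[(Rf_{ab!}F_{ab})\xto{\epsilon}(j_{f_{ab}!}F_{ab})\to(k_{a!}F_a)\to k_!F'.\]
By substitution in the quasi-finite case, this is the property that
characterizes $(\phi\circ(\psi_a))_!$.

(2) For a lifting $k$, the top arrow of the square $k\to j_f$ is $s$, and its
bottom arrow is a morphism between stacks proper over $Y$. So the right arrow
of \eqref{e.def} is universal by Lemma \ref{l.key}. Both rows are universal as
well, hence so is $\phi_!$.
\end{proof}

By (2), every resolution $f=pj$ gives an isomorphism $Rf_!\simeq Rp_*j_!$. In
particular, for $f$ proper, the resolution $\id_X\to f$ identifies $Rf_!$ with
$Rf_*$.

\begin{Proposition}\label{p.comp}
For composable admissible morphisms there are natural isomorphisms
\[\gamma\colon Rg_!Rf_!\xto{\sim}R(gf)_!,\]
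equal to \eqref{e.comp} if $f$ and $g$ are quasi-finite, and compatible with
stacking: for proper families $(f'\to f_a)$ and $(g'\to g_a)$ that can be
stacked,
\begin{equation}\label{e.stack}
\gamma\circ(\phi_!)_!=\phi_!\circ(\gamma)_a\colon(Rg_{a!}Rf_{a!}F_a)\to R(g'f')_!F'.
\end{equation}
They make $f\mapsto Rf_!$ a pseudofunctor.
\end{Proposition}

\begin{proof}
A \emph{resolution} $\bfj\to\bff$ of a chain $\bff$ of admissible morphisms is
a diagram
\[\xymatrix{\bfj\colon&T_0\ar[r]^{j_1}\ar@{=}[d]&T_1\ar[r]\ar[d]^{p_1}&\cdots\ar[r]^{j_n}&T_n\ar[d]^{p_n}\\
\bff\colon&X_0\ar[r]&X_1\ar[r]&\cdots\ar[r]&X_n}\]
with the $j_i$ quasi-finite and the $p_i$ proper. One is obtained by resolving
$T_{i-1}\to X_i$ for $i=1,\dots,n$ in turn. For a resolution of the chain
$(f,g)$, Proposition \ref{p.fun} (2) shows that both maps
\[Rg_!Rf_!F\to j_{2!}j_{1!}F=(j_2j_1)_!F\leftarrow R(gf)_!F\]
over $p_2$ are universal. Let $\gamma$ be the unique isomorphism that commutes
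with them.

We prove \eqref{e.stack} for arbitrary choices of resolutions $\bfj'\to\bff'$
and $\bfj_a\to\bff_a$ of the chains $(f',g')$ and $(f_a,g_a)$. The case of
identity families then shows that $\gamma$ is independent of the choice. As in
\eqref{e.lift}, form the chain $\bfk$ with terms
\[K_i=T'_i\times_{X_{1,i}}T_{1,i}\times_{X_{2,i}}\dots\times_{X_{r,i}}T_{r,i}.\]
The morphism $k_i\colon K_{i-1}\to K_i$ is quasi-finite. Indeed, it is the
composite of
\[K_{i-1}\to T'_{i-1}\times_{X_{1,i}}T_{1,i-1}\times_{X_{2,i}}\dots\times_{X_{r,i}}T_{r,i-1},\]
which is finite because admissible morphisms have finite diagonal, and a fiber
product of quasi-finite morphisms. So $\bfk$ is a resolution of $\bfj'$, and
the families $(k_i\to j_{a,i})_a$ are proper by Definition \ref{d.sq}.

Compose the two sides of \eqref{e.stack} with the universal map
$R(g'f')_!F'\to k_{2!}k_{1!}F'$. Use the definition of $\gamma$, Proposition
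\ref{p.fun} (1), and stacking in the quasi-finite case. The left side becomes
the map induced, one square at a time, by $\bfk\to\bfj'\to\bff'\to\bff_a$. The
right side becomes the map induced in the same way by
$\bfk\to\bfj_a\to\bff_a$. These composites are isomorphic by the definition of
$\bfk$, which proves \eqref{e.stack}.

For associativity, resolve a chain $(f,g,h)$, and compose the two isomorphisms
$Rh_!Rg_!Rf_!F\to R(hgf)_!F$ with the universal map to $(j_3j_2j_1)_!F$. By
\eqref{e.stack}, both become the map $Rh_!Rg_!Rf_!F\to j_{3!}j_{2!}j_{1!}F$
induced by the resolution, so they are equal. The resolutions $(\id,j_f)$ of
$(\id,f)$ and $(j_f,\id)$ of $(f,\id)$ show that $\gamma$ is the identity for
these two chains. Finally, a 2-cell between admissible morphisms is a square
with $s$ and $t$ identities. So 2-cells act on $Rf_!$, compatibly with their
two compositions by Proposition \ref{p.fun} (1) and \eqref{e.stack}.
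\end{proof}

\begin{Theorem}\label{t.bc}
Let $f\colon X\to Y$ be admissible, and let $M\in D(X)$, $N\in D(Y)$.
\begin{enumerate}
\item (Base change) For a Cartesian square $f'\to f$, the induced morphism
$t^*Rf_!M\to Rf'_!s^*M$ is an isomorphism.
\item (Projection formula) The morphism
$N\otimes Rf_!M\to Rf_!(f^*N\otimes M)$ induced by the Cartesian family
$f\to(\id_Y,f)$ is an isomorphism.
\item (K\"unneth formula) For a Cartesian family $f'\to(f_1,f_2)$, if $\phi$
is invertible, then so is $\phi_!$.
\item The functor $Rf_!$ has finite cohomological amplitude and has a right
adjoint $Rf^!$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1) and (2), by \eqref{e.stack} and Lemma \ref{l.fact}, we may assume that
$f$ is an open immersion or is proper. The first case is clear on stalks. For
a proper family of proper morphisms, apply Proposition \ref{p.fun} (1) to the
two factorizations $\id_{X'}\to f'\to f_a$ and
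$\id_{X'}\to\id_{X_a}\to f_a$. It shows that $\phi_!$ is adjoint to
$(Rf_{a*}F_a)\to(F_a)\xto{\phi}F'$. So in the second case our morphisms are
the usual ones for $Rf_*$, and Lemma \ref{l.pbc} applies.

For (3), by (1) and substitution we may assume $Y_1=Y_2=Y'$. The family is
then obtained by stacking $\mathrm{pr}_1\to(\id_{X_1},f_2)$ on
$f_1\to(f_1,\id_{Y'})$, and we conclude by (1) and (2).

For (4), note that $Rf_!=Rp_{f*}j_{f!}$ is triangulated, has finite amplitude,
and commutes with sums. The adjoint exists by Brown representability for
derived categories of Grothendieck categories \cite[Theorem 14.3.1]{KS}.
\end{proof}

Together with Propositions \ref{p.fun} and \ref{p.comp}, which contain the
compatibilities, this proves the first theorem of the introduction.

\begin{Remark}
For $f=pi\pi$ as in Lemma \ref{l.fact}, we have
$Rf_!\simeq Rp_*i_!R\pi_*$. The proof above shows that our base change and
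projection maps are the composites of the classical maps for the three
factors. They are therefore the maps of \cite[Construction 2.17]{Z} and, for
schemes, those of \cite[XVII]{SGA4}. The support-forgetting map $Rf_!\to Rf_*$
is also a case of Construction \ref{c.main}. It is induced by the square
$\id_X\to f$, which is proper because $f$ is separated.
\end{Remark}

\section{Lefschetz-Verdier formula}\label{s.3}
In this section $\Lambda$ is Noetherian and $S$ is the spectrum of a field in
which $m$ is invertible. All stacks are admissible over $S$ and all morphisms
are $S$-morphisms, so that they are admissible. We write $f_!$, $f_*$, $f^!$
for the derived functors and suppress $\gamma$. For $a\colon X\to S$, put
$\Gamma_c(X,-)=a_!$, $K_X=a^!\Lambda$, and $DL=R\cHom(L,K_X)$. We identify
morphisms $A\to K_X$ with \emph{forms} $\Gamma_c(X,A)\to\Lambda$. Thus we have
a form $\ev\colon\Gamma_c(X,DL\otimes L)\to\Lambda$. Let $\Dcft(X)$ be the
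category of constructible complexes of finite tor-dimension.

All compatibilities below are checked in one way. By Propositions \ref{p.fun}
(1) and \ref{p.comp}, two maps built by substitution and stacking are equal if
they come from the same family and the same $\phi$. Each time $\phi$ will be
the evident map, and we only name the family.

\begin{Construction}\label{c.act}
Let $L_i\in\Dcft(X_i)$, and let $X=X_1\times X_2$ with projections $p_i$. Put
$P=DL_1\boxtimes L_2$ and $Q=L_1\boxtimes DL_2$. For $W\in D(X_2)$, the
K\"unneth formula and evaluation give
\begin{gather*}
e_W\colon p_{2!}(P\otimes(L_1\boxtimes W))\simeq
\Gamma_c(X_1,DL_1\otimes L_1)\otimes L_2\otimes W\to L_2\otimes W,\\
\omega\colon\Gamma_c(X,P\otimes Q)\simeq
\Gamma_c(X_1,DL_1\otimes L_1)\otimes\Gamma_c(X_2,L_2\otimes DL_2)\to\Lambda.
\end{gather*}
By stacking, $\omega=\ev\circ\Gamma_c(X_2,e_{DL_2})$. The \emph{action} of a
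morphism $M\to P$ in $D(X)$ is the composite
\[p_{2!}(M\otimes p_1^*L_1)\to p_{2!}(P\otimes p_1^*L_1)\xto{e_\Lambda}L_2.\]
Symmetrically, a morphism $N\to Q$ has an action
$p_{1!}(N\otimes p_2^*L_2)\to L_1$.
\end{Construction}

\begin{Lemma}\label{l.act}\leavevmode
\begin{enumerate}
\item Every morphism $p_{2!}(M\otimes p_1^*L_1)\to L_2$ is the action of a
unique morphism $M\to P$.
\item The functors $f_!$ preserve $\Dcft$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The claim is that the morphism
$DL_1\boxtimes L_2\to R\cHom(p_1^*L_1,p_2^!L_2)$ adjoint to $e_\Lambda$ is
invertible. For separated schemes of finite type over $S$, this is the
K\"unneth formula \cite[III (3.1.1)]{SGA5}; see also \cite[Proposition
2.5]{LuZ}. If $w$ is an \'etale morphism from an affine scheme, then $w_!$ is
left adjoint to $w^*$, so $w^!=w^*$. The counit is summation over the fibers
in \eqref{e.stalk}, so the counit for $w_1\times w_2$ is the exterior product
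of the counits for $w_1$ and $w_2$. Hence our morphism restricts, on a product
of affine \'etale charts of $X_1$ and $X_2$, to the morphism for these charts.

(2) Finite tor-dimension is preserved by Theorem \ref{t.bc} (2) and (4). For
constructibility, Lemma \ref{l.fact} reduces us to $f_*$, and we may take the
target affine. The \v Cech spectral sequence of an affine \'etale cover of the
source then reduces us to schemes. There the higher direct images of
constructible sheaves are constructible \cite[Th.\ finitude, 1.1]{SGA4d}.
\end{proof}

\begin{Construction}[Pairing]\label{c.pair}
Let $b'=(b'_1,b'_2)\colon B'\to X$ and $A'\in D(B')$. A \emph{correspondence
from $L_1$ to $L_2$ with kernel $A'$} is a morphism
\[u\colon b'_{2!}(A'\otimes b'^*_1L_1)\to L_2,\]
or equivalently a morphism $A'\to R\cHom(b'^*_1L_1,b'^!_2L_2)$. By the
projection formula and Lemma \ref{l.act}, $u$ is the action of a unique
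$[u]\colon b'_!A'\to P$. Likewise, for $b''\colon B''\to X$, a correspondence
$v$ from $L_2$ to $L_1$ with kernel $A''$ gives $[v]\colon b''_!A''\to Q$. Let
$b\colon B=B'\times_XB''\to X$, and let $A\in D(B)$ be the tensor product of
the inverse images of $A'$ and $A''$. The pairing is the form
\[\langle u,v\rangle\colon\Gamma_c(B,A)\simeq\Gamma_c(X,b'_!A'\otimes b''_!A'')
\xto{[u]\otimes[v]}\Gamma_c(X,P\otimes Q)\xto{\omega}\Lambda.\]
It is symmetric in the two correspondences. Read as a morphism $A\to K_B$, it
is the pairing of \cite[Construction 8.5]{Z}.
\end{Construction}

\begin{Construction}[Pushforward]\label{c.push}
Consider a diagram of the shape $(*)$ of the introduction, with no properness
assumption for now. Call $g'$ \emph{left-proper} if
$B'\to X_1\times_{Y_1}C'$ is proper. This says that the family
$g'\to(\id_{C'},f_1)$ is proper. A map $\bar A'\to A'$ over $g'$ then induces
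\[\lambda\colon\bar A'\otimes c'^*_1f_{1!}L_1\to g'_!(A'\otimes b'^*_1L_1).\]
The pushforward of $u$ is the correspondence with kernel $\bar A'$ given by
\[\bar u\colon c'_{2!}(\bar A'\otimes c'^*_1f_{1!}L_1)\xto{\lambda}
c'_{2!}g'_!(A'\otimes b'^*_1L_1)=f_{2!}b'_{2!}(A'\otimes b'^*_1L_1)\xto{u}f_{2!}L_2.\]
This is the adjoint form of \cite[Construction 7.16]{Z}. It is transitive, by
stacking. In the same way we define $\bar v$ if $B''\to X_2\times_{Y_2}C''$ is
proper.

Following \cite[Definition 7.10]{Z}, we say that $(*)$ has \emph{type (I)} if
$f_2$ and $g''$ are identities and $g'$ is left-proper. \emph{Type (II)} is
the symmetric condition. We say that $(*)$ is \emph{left-decomposable} if it
is a vertical composite of diagrams of these two types. Under the hypotheses
of the introduction, $(*)$ is left-decomposable: apply first $f_1$, then $f_2$
together with $g''$, and finally $g'$.
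\end{Construction}

\begin{Theorem}\label{t.lv}
Let $(*)$ be left-decomposable, and put $Y=Y_1\times Y_2$ and
$C=C'\times_YC''$. Then $g\colon B\to C$ is proper. Let $u$, $v$ be as in
Construction \ref{c.pair}, and let $\bar A'\to A'$, $\bar A''\to A''$ be maps
over $g'$, $g''$, with tensor product $\bar A\to A$ over $g$. Then
\[\langle\bar u,\bar v\rangle=\langle u,v\rangle\circ g^\star,\]
where $g^\star$ is the morphism
$\Gamma_c(C,\bar A)\to\Gamma_c(C,g_*A)=\Gamma_c(B,A)$.
\end{Theorem}

With all kernels equal to $\Lambda$, this is the second theorem of the
introduction. With $A'$, $A''$ the full $R\cHom$ complexes, $\bar A'=g'_*A'$,
and $\bar A''=g''_*A''$, it is the sheaf-level statement \cite[Theorem
8.8]{Z} for torsion coefficients.

\begin{proof}
The statement is stable under vertical composition, if at the intermediate
stage we use the inverse images of $\bar A'$ and $\bar A''$. By symmetry we
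may therefore assume type (I). Put $f=f_1\times\id\colon X\to Y$, so that
$c''=fb''$. The morphism $g$ is the base change of $B'\to X\times_YC'$ by
$b''$, hence is proper. Composing $v$ with $\bar A''\to A''$, we may assume
$\bar A''=A''$.

Let $q_i$ be the projections of $Y$, and put $\bar L_1=f_{1!}L_1$. Let
$\bar P$, $\bar Q$, $\bar e$, $\bar\omega$ be given by Construction
\ref{c.act} for $(\bar L_1,L_2)$. We identify $\bar L_1\boxtimes W$ with
$f_!(L_1\boxtimes W)$ by the K\"unneth formula; in particular $\bar Q=f_!Q$.
Put
\[M=b'_!A',\qquad\bar M=c'_!\bar A',\qquad N=b''_!A''.\]
The square $b'\to c'$ is proper, so it induces a map $\mu\colon\bar M\to M$
over $f$. For any map $\nu\colon\bar G\to G$ over $f$ and any $H\in D(X)$, the
family $f\to(\id_Y,f)$ induces
\[\theta_\nu\colon\bar G\otimes f_!H\to f_!(G\otimes H).\]
We use the same notation for $f_1$. By the projection formula, maps
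$D\bar L_1\to DL_1$ over $f_1$ correspond to forms on
$\Gamma_c(Y_1,D\bar L_1\otimes\bar L_1)$. Let $\delta$ be the map that
corresponds to $\ev$, so that $\ev\circ\Gamma_c(Y_1,\theta_\delta)=\ev$. Put
$\eta=\delta\boxtimes\id\colon\bar P\to P$. It suffices to prove that the
following diagram commutes, since its rows are the two pairings:
\[\xymatrix@C=3em{
\Gamma_c(C,\bar A)\ar[d]_{g^\star}&\Gamma_c(Y,\bar M\otimes f_!N)\ar[l]_-\sim
\ar[r]^{[\bar u]\otimes[\bar v]}\ar[d]^{\theta_\mu}
&\Gamma_c(Y,\bar P\otimes f_!Q)\ar[r]^-{\bar\omega}\ar[d]^{\theta_\eta}&\Lambda\ar@{=}[d]\\
\Gamma_c(B,A)&\Gamma_c(X,M\otimes N)\ar[l]_-\sim\ar[r]^{[u]\otimes[v]}
&\Gamma_c(X,P\otimes Q)\ar[r]^-\omega&\Lambda.}\]

\emph{The left square.} Both paths are obtained by applying $\Gamma_c(Y,-)$ to
the map induced by the proper family $fb\to(c',c'')$.

\emph{The right square.} For $H=L_1\boxtimes W$, substitution identifies
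$\theta_\eta$ with $\theta_\delta\boxtimes\id_{L_2\otimes W}$. Stacking then
identifies $q_{2!}\theta_\eta$ with
$\Gamma_c(Y_1,\theta_\delta)\otimes\id_{L_2\otimes W}$. By the choice of
$\delta$,
\begin{equation}\label{e.eta}
e_W\circ q_{2!}\theta_\eta=\bar e_W.
\end{equation}
The case $W=DL_2$ gives the right square.

\emph{The middle square.} By naturality of $\theta$, it suffices to show that
$[\bar v]=f_![v]$ and $\eta\circ[\bar u]=[u]\circ\mu$. By Lemma \ref{l.act},
both identities can be checked on actions.

For the first, use the isomorphism
$q_{1!}(f_!H\otimes q_2^*L_2)\simeq f_{1!}p_{1!}(H\otimes p_2^*L_2)$, which is
natural in $H$. For $H=N$ it identifies $\bar v$ with $f_{1!}v$, by the family
$fb''\to(fb'',\id_Y)$. For $H=Q$ it identifies the action of $\id_{\bar Q}$
with $f_{1!}$ of the action of $\id_Q$, by the family
$q_1f=f_1p_1\to(f_1,\,X_2\to S)$. Hence the action of $f_![v]$ is $\bar v$.

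For the second, take $H=p_1^*L_1$, so that $f_!H=q_1^*\bar L_1$. Under the
projection formula, the action of a map $\nu\colon\bar M\to P$ over $f$,
viewed as a morphism $f^*\bar M\to P$, is $e_\Lambda\circ q_{2!}\theta_\nu$.
For $\nu=\eta\circ[\bar u]$ this is $\bar u$, by \eqref{e.eta}. For
$\nu=[u]\circ\mu$ it is $u\circ q_{2!}\theta_\mu$. Now the projection formulas
for $b'$ and $c'$ identify both $\theta_\mu$ and $c'_!\lambda$ with the
morphism
\[c'_!\bar A'\otimes q_1^*f_{1!}L_1\to(fb')_!(A'\otimes b'^*_1L_1)\]
induced by the proper family $fb'=c'g'\to(c',f_1)$. Therefore
$u\circ q_{2!}\theta_\mu=\bar u$ as well.
\end{proof}

\end{document}
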